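\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\renewcommand{\baselinestretch}{1.15}

\newtheorem*{MP}{Monotonicity Problem}
\newtheorem*{GP}{Gap Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sep}{\operatorname{ch_{sep}}}
\newcommand{\ad}{\operatorname{ch_{ad}}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{\bf Choosability with Separation is Not Monotone\thanks{MSC: graph colouring 05C15, packing and covering 05B40}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed $c\geq 1$, we construct a $(k,c)$-choosable graph with a spanning subgraph that needs lists of size $(2-o(1))k$. We also construct chordal graphs whose adaptable choosability is at least $2-o(1)$ times their separation choosability. Thus the difference between these two parameters is unbounded, which answers a question of Casselgren and Eriksson.
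\end{abstract}

\section{Introduction}

In 1998, Kratochv\'il, Tuza and Voigt~\cite{KTV} introduced \emph{choosability with separation}, a form of list colouring in which the lists of adjacent vertices have few colours in common\footnote{Graphs are finite and simple. A \emph{$(k,c)$-assignment} of $G$ gives each vertex $v$ a set $L(v)$ of at least $k$ colours, such that $|L(v)\cap L(w)|\leq c$ for each edge $vw$. An \emph{$L$-colouring} is a proper colouring in which each vertex $v$ receives a colour in $L(v)$. If every $(k,c)$-assignment $L$ admits an $L$-colouring, then $G$ is \emph{$(k,c)$-choosable}. The least such $k$ is denoted by $\chi_\ell(G,c)$. The \emph{separation choosability} of $G$ is $\sep(G):=\chi_\ell(G,1)$.}. They showed that, for fixed $c$, the parameter $\chi_\ell(K_n,c)$ has order $\sqrt{cn}$. F\"uredi, Kostochka and Kumbhat~\cite{FKK-complete} later proved that it is $(1+o(1))\sqrt{cn}$.

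Deleting a vertex never increases $\chi_\ell(G,c)$, since the vertex can be restored with a list of new colours. Deleting an edge is another matter, because it removes a constraint on the lists as well as a constraint on the colouring. The following question goes back to F\"uredi, Kostochka and Kumbhat~\cite{FKK-multi,FKK-complete}.

\begin{MP}
Is $\chi_\ell(H,c)\leq\chi_\ell(G,c)$ for every subgraph $H$ of a graph $G$?
\end{MP}

For $c=1$ there is a closely related parameter that is plainly monotone. It is the adaptable choosability\footnote{Given a colouring $F$ of the edges of $G$, not necessarily proper, a vertex-colouring $\psi$ is \emph{adapted} to $F$ if no edge $vw$ has $\psi(v)=\psi(w)=F(vw)$. The \emph{adaptable choosability} $\ad(G)$ is the least $k$ such that, for every $F$ and all lists of at least $k$ colours, an adapted colouring can be chosen from the lists.} studied by Kostochka and Zhu~\cite{KZ}, which is the list version of a parameter of Hell and Zhu~\cite{HZ}. Given a $(k,1)$-assignment, colour each edge by the common colour of its two lists, if there is one. Every adapted colouring from these lists is then proper. Hence, for every subgraph $H$ of $G$,
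\[
\sep(H)\leq\ad(H)\leq\ad(G);
\]
see \cite{EKT,DEKO} for more on this connection. The two parameters have the same order of magnitude on $K_n$ and on $K_{n,n}$ (see \cite{KTV,KZ,FKK-multi}). Casselgren and Eriksson~\cite{CE-graphs} found families of graphs on which they differ, and in \cite[Problem~2.10]{CE-hyper} asked whether the difference can be arbitrarily large.

\begin{GP}
Given $r\geq2$ and $d\geq 1$, is there an $r$-uniform hypergraph $G$ with $\ad(G)-\sep(G)\geq d$? In particular, is there such a graph?
\end{GP}

We answer the Monotonicity Problem negatively for every $c\geq1$, and we answer the Gap Problem positively. For graphs, both answers hold by a factor tending to $2$. The hypergraph case $r\geq3$ is easier and is dealt with in Section~\ref{Conclusion}.

\begin{theorem}\label{Main}
Let $q$ be a prime power, let $c$ be a positive divisor of $q-1$, and let
\[
k:=\Bigl\lceil q+1+2\sqrt{c(q+1)}\,\Bigr\rceil.
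\]
\begin{enumerate}
\item[\textup{(a)}] There is a graph $G$ with a spanning subgraph $H$ such that $\chi_\ell(G,c)\leq k$ and $\chi_\ell(H,c)\geq 2q$.
\item[\textup{(b)}] If $c=1$, then there is a chordal graph $G$ such that $\sep(G)\leq k$ and $\ad(G)\geq 2q$.
\end{enumerate}
\end{theorem}

For fixed $c$ there are infinitely many primes $q\equiv1\pmod c$, the ratio of consecutive such primes tends to $1$, and $k=(1+o(1))q$. This gives the statements in the abstract.

The increase in Theorem~\ref{Main}(a) necessarily involves many edges, since deleting one edge $uv$ raises $\chi_\ell(G,c)$ by at most $1$. Indeed, one may colour $u$ first, remove its colour from all other lists, and then colour the induced subgraph $G-u$. On the other hand, deleting the edges of $E(G)\setminus E(H)$ one at a time shows that an increase of $1$ does occur, for every $c$.

\section{Proof of Theorem~\ref{Main}}

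Our graphs consist of a set $S$ of vertices and many large cliques attached to it. Two mechanisms make such a graph hard to colour. Each clique needs lists of about $q$ colours for itself, and each of its vertices can lose $q$ colours to its neighbours in $S$. These two costs add up in (a) after some edges are deleted, and in (b) for adapted colourings. We show that in $G$ itself, separation prevents them from adding up.

We start with a standard inequality, often attributed to Corr\'adi~\cite{Corradi}.

\begin{lemma}\label{Count}
Let $B_1,\dots,B_x$ be subsets of a finite set $U$, with $|B_i\cap B_j|\leq c$ whenever $i\neq j$. Let $I:=\sum_i|B_i|$. Then
\[
I^2\leq|U|\bigl(I+cx(x-1)\bigr).
\]
\end{lemma}

\begin{proof}
For $a\in U$, let $d_a$ be the number of indices $i$ with $a\in B_i$. Then $\sum_ad_a=I$ and
\[
\sum_ad_a^2=\sum_{i,j}|B_i\cap B_j|\leq I+cx(x-1).
\]
The result follows from the Cauchy--Schwarz inequality.
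\end{proof}

The next lemma says that a clique with separated lists can survive the loss of $q$ colours at each vertex, provided that only $q+1$ different sets of colours are lost.

\begin{lemma}\label{Clique}
Let $q$, $c$ and $k$ be as in Theorem~\ref{Main}. Let $K$ be a complete graph on at most $q^2/c$ vertices, partitioned into at most $q+1$ parts, and let $L$ be a $(k,c)$-assignment of $K$. For each part $P$, let $D_P$ be a set of at most $q$ colours. Then $K$ has an $L$-colouring in which no vertex in a part $P$ receives a colour in $D_P$.
\end{lemma}

\begin{proof}
For each part $P$ and each $v\in P$, let $L'(v):=L(v)\setminus D_P$. Fix a non-empty set $X\subseteq V(K)$, and let $x:=|X|$ and $U:=\bigcup_{v\in X}L'(v)$. By Hall's Theorem, it suffices to prove that $|U|\geq x$.

First we bound the number of colours lost in $X$. For each part $P$ that meets $X$, let
\[
x_P:=|X\cap P|\qquad\text{and}\qquad R_P:=\sum_{v\in X\cap P}|L(v)\cap D_P|.
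\]
Lemma~\ref{Count}, applied to the subsets $L(v)\cap D_P$ of $D_P$, gives $R_P(R_P-q)\leq cq\,x_P^2$. Hence
\[
R_P\leq q+x_P\sqrt{cq}.
\]
At most $\min\{x,q+1\}$ parts meet $X$. So the average $\lambda$ of $|L'(v)|$ over $v\in X$ satisfies
\begin{equation}\label{Average}
\lambda\geq k-\frac1x\sum_PR_P\geq k-\sqrt{cq}-q\min\Bigl\{1,\frac{q+1}{x}\Bigr\}.
\end{equation}

We claim that
\begin{equation}\label{Tradeoff}
q\min\Bigl\{1,\frac{q+1}{x}\Bigr\}+\sqrt{cx}\leq q+\sqrt{c(q+1)}.
\end{equation}
This is immediate if $x\leq q+1$. On the interval $q+1\leq x\leq q^2/c$, the left side is a convex function of $\sqrt x$, so we need only check the two ends. Equality holds at $x=q+1$. At $x=q^2/c$ the left side is $q+c(q+1)/q$. Since $c\leq q-1$, we have $\sqrt{c(q+1)}\leq q$, and so $c(q+1)/q\leq\sqrt{c(q+1)}$. This proves \eqref{Tradeoff}.

By \eqref{Average}, \eqref{Tradeoff} and the choice of $k$,
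\[
\lambda\geq k-q-\sqrt{cq}-\sqrt{c(q+1)}+\sqrt{cx}\geq1+\sqrt{cx}.
\]
Thus $\lambda^2\geq\lambda+cx$. Now apply Lemma~\ref{Count} to the sets $L'(v)$ with $v\in X$, for which $I=\lambda x$. We obtain
\[
|U|\geq\frac{\lambda^2x^2}{\lambda x+cx(x-1)}=\frac{\lambda^2}{\lambda+c(x-1)}\,x\geq x,
\]
as required.
\end{proof}

For the lower bounds we use a set system due to F\"uredi~\cite{Furedi}, which was applied to choosability with separation in \cite{FKK-complete}. We include a proof, since we need to know which pairs of sets are disjoint.

\begin{lemma}\label{Design}
Let $q$ be a prime power, let $c$ be a positive divisor of $q-1$, and let $n:=(q^2-1)/c$. There is a set $V$ of size $n$, partitioned into $q+1$ parts, a set $\Omega$ of size $n-1$, and subsets $A_v\subseteq\Omega$ for $v\in V$, such that:
\begin{enumerate}
\item[\textup{(i)}] $|A_v|\geq q-1$ for each $v\in V$;
\item[\textup{(ii)}] $A_v\cap A_w=\emptyset$ if $v$ and $w$ are distinct and in the same part;
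\item[\textup{(iii)}] $|A_v\cap A_w|\leq c$ if $v$ and $w$ are in different parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup of order $c$ of $\F_q^*$. Let $V$ be the set of orbits $[a]:=\Gamma a$ of non-zero vectors $a\in\F_q^2$. Then $|V|=n$. Put two orbits in the same part when they lie in the same $1$-dimensional subspace. There are $q+1$ parts. Define
\[
B_{[a]}:=\{[z]\in V: a\cdot z\in\Gamma\},
\]
which does not depend on the choice of representatives. Each orbit in $B_{[a]}$ has exactly one representative $z$ with $a\cdot z=1$. So $|B_{[a]}|=q$.

If $[a]$ and $[b]$ are distinct and in the same part, then $b=\mu a$ for some $\mu\notin\Gamma$. In this case $a\cdot z$ and $b\cdot z$ cannot both lie in $\Gamma$, so $B_{[a]}\cap B_{[b]}=\emptyset$. If they are in different parts, then for each $\gamma\in\Gamma$ the equations $a\cdot z=1$ and $b\cdot z=\gamma$ have a unique solution. In this case $|B_{[a]}\cap B_{[b]}|=c$.

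Finally, let $\Omega$ be obtained from $V$ by removing one element, and let $A_v:=B_v\cap\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Take $V$, $\Omega$ and the sets $A_v$ from Lemma~\ref{Design}. For each part $P$ of $V$, let $S_P$ be a set of $q$ new vertices, and let $S:=\bigcup_PS_P$. The two cases differ only in how these sets are arranged, as shown below.

\begin{center}
\begin{tabular}{c|cccc}
\hline
case & $c$ & the sets $S_P$ & $|S|$ & $G[S]$\\\hline
(a) & any divisor of $q-1$ & pairwise disjoint & $q(q+1)$ & edgeless\\
(b) & $1$ & all equal & $q$ & complete\\\hline
\end{tabular}
\end{center}

Give the vertices $u\in S$ pairwise disjoint lists $L(u)$, each of size $2q-1$ and disjoint from $\Omega$. Let $\Phi$ be the set of functions $\phi$ on $S$ with $\phi(u)\in L(u)$ for each $u\in S$. For each $\phi\in\Phi$, add a new clique $V_\phi=\{v_\phi:v\in V\}$. If $v$ is in the part $P$, then join $v_\phi$ to every vertex in $S_P$, and define
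\[
L(v_\phi):=A_v\cup\phi(S_P).
\]
This defines $G$ and $L$. Every list has at least $2q-1$ colours, by Lemma~\ref{Design}(i). In case (b), $G$ is the join of a complete graph and a disjoint union of complete graphs, so it is chordal.

We first show, in both cases, that $\chi_\ell(G,c)\leq k$. Let $M$ be any $(k,c)$-assignment of $G$. The graph $G[S]$ is edgeless or has $q\leq k$ vertices, so it has an $M$-colouring. Let $D_P$ be the set of colours that this colouring uses on $S_P$. Then $|D_P|\leq q$. By Lemma~\ref{Clique}, the colouring extends to each clique $V_\phi$. No edge joins two of these cliques, so $G$ has an $M$-colouring.

Now consider case (a). Obtain $H$ from $G$ by deleting each edge $v_\phi w_\phi$ for which $v$ and $w$ are in the same part. We check that $L$ is a $(2q-1,c)$-assignment of $H$. If $u\in S$ is adjacent to $v_\phi$, then $L(u)\cap L(v_\phi)=\{\phi(u)\}$. If $v$ and $w$ are in different parts $P$ and $Q$, then $\phi(S_P)$ and $\phi(S_Q)$ are disjoint. So $L(v_\phi)\cap L(w_\phi)=A_v\cap A_w$, which has at most $c$ elements by Lemma~\ref{Design}(iii).

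Suppose that $\psi$ is an $L$-colouring of $H$, and let $\phi$ be its restriction to $S$. For $v\in P$, every colour in $\phi(S_P)$ appears on a neighbour of $v_\phi$. Thus $\psi(v_\phi)\in A_v\subseteq\Omega$ for every $v\in V$. Since $|V|>|\Omega|$, there are distinct $v,w\in V$ with $\psi(v_\phi)=\psi(w_\phi)$. Then $A_v$ and $A_w$ intersect, so $v$ and $w$ are in different parts by Lemma~\ref{Design}(ii). Hence $v_\phi w_\phi$ is a monochromatic edge of $H$, which is a contradiction. Therefore $\chi_\ell(H,c)\geq2q$.

Finally, consider case (b). Define an edge-colouring $F$ of $G$ as follows. For $u\in S$, let $F(uv_\phi):=\phi(u)$. If $v\neq w$ and $A_v\cap A_w\neq\emptyset$, then this intersection has exactly one element since $c=1$, and we let $F(v_\phi w_\phi)$ be that element. Colour the other edges arbitrarily.

Suppose that $\psi$ is chosen from the lists $L$ and is adapted to $F$, and let $\phi$ be its restriction to $S$. For each $u\in S$, both $u$ and the edge $uv_\phi$ have colour $\phi(u)$, so $\psi(v_\phi)\neq\phi(u)$. Thus $\psi(v_\phi)\in A_v$ for every $v\in V$. As before, there are distinct $v,w\in V$ with $\psi(v_\phi)=\psi(w_\phi)$. This colour lies in $A_v\cap A_w$, so it equals $F(v_\phi w_\phi)$, which is a contradiction. Therefore $\ad(G)\geq2q$.
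\end{proof}

The device of adding one gadget for each colouring of a common set of vertices appears in the bipartite examples of Erd\H{o}s, Rubin and Taylor~\cite{ERT}. Bar\'at, Joret and Wood~\cite{BJW} used it with a dense gadget that has too few colours once the common set is coloured, which is the form needed here.

\section{Conclusion}\label{Conclusion}

Theorem~\ref{Main}(b) settles the Gap Problem for $r=2$. For $r\geq3$, complete hypergraphs already suffice. Here a colouring is proper if no edge is monochromatic, and it is adapted if no edge has the same colour as all of its vertices. We call the lists separated if, for each edge, at most one colour belongs to the lists of all its vertices. The upper bound below therefore also holds under the stronger requirement that any two vertices in an edge share at most one colour.

\begin{proposition}
Let $r\geq3$ be fixed, and let $K_n^r$ be the complete $r$-uniform hypergraph on $n$ vertices. For large $n$,
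\[
\sep(K_n^r)\leq\lceil\sqrt n\,\rceil+1
\qquad\text{and}\qquad
\ad(K_n^r)>\Bigl\lfloor\frac{n^{1-1/r}}{r(\ln n)^{1/r}}\Bigr\rfloor.
\]
\end{proposition}

\begin{proof}
Take separated lists of size $s:=\lceil\sqrt n\,\rceil+1$. Each pair of colours lies in at most $r-1$ lists. If $U$ is the union of the lists of $x$ vertices, then counting ordered pairs of colours gives
\[
(r-1)|U|^2\geq xs(s-1)\geq x^2.
\]
So $(r-1)|U|\geq x$. By Hall's Theorem, there is a colouring from the lists that uses each colour at most $r-1$ times. Such a colouring is proper.

Now let $m$ be the claimed lower bound, so that $(n/(mr))^r\geq n\ln n$. Give every vertex the list $\{1,\dots,m\}$, and colour the edges independently and uniformly at random from this set. By convexity, a fixed vertex-colouring has at least
\[
m\binom{n/m}{r}\geq m\Bigl(\frac{n}{mr}\Bigr)^r\geq mn\ln n
\]
monochromatic edges. Hence it is adapted with probability at most $(1-1/m)^{mn\ln n}\leq n^{-n}$. There are only $m^n<n^n$ vertex-colourings, so for some edge-colouring none of them is adapted.
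\end{proof}

The table lists the bounds that Theorem~\ref{Main} gives for $c=1$. The last row bounds $\sep(H)$ in case (a) and $\ad(G)$ in case (b). These bounds first separate at $q=8$.

\begin{center}
\begin{tabular}{l|cccccccc}
\hline
$q$ & 8 & 9 & 16 & 25 & 49 & 121 & $\cdots$ & $q$\\\hline
upper bound on $\sep(G)$ & 15 & 17 & 26 & 37 & 65 & 145 & $\cdots$ & $q+\mathcal{O}(\sqrt q)$\\
lower bound & 16 & 18 & 32 & 50 & 98 & 242 & $\cdots$ & $2q$\\\hline
\end{tabular}
\end{center}

We do not know whether the factor $2$ is best possible. Our examples also leave untouched the special case of the Monotonicity Problem in which $G$ is complete (see \cite{FKK-complete}). Three questions seem natural:
\begin{itemize}
\item Is there a constant $C$ such that $\ad(G)\leq C\sep(G)$ for every graph $G$? Theorem~\ref{Main} shows that $C\geq2$ is necessary.
\item Is $\ad(G)\leq(2+o(1))\sep(G)$ for chordal graphs $G$, as $\sep(G)\to\infty$?
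\item What is the least $k$ for which some $(k,1)$-choosable graph has a subgraph that is not $(k,1)$-choosable? Theorem~\ref{Main} shows that it is at most $15$.
\end{itemize}

\renewcommand{\baselinestretch}{1}
\begin{thebibliography}{99}

\bibitem{BJW}
J.~Bar\'at, G.~Joret and D.~R.~Wood.
Disproof of the list Hadwiger conjecture.
\emph{Electron. J. Combin.} 18(1):P232, 2011.

\bibitem{CE-graphs}
C.~J.~Casselgren and K.~Eriksson.
Single conflict coloring, adaptable choosability and separation choosability.
Preprint, 2025.

\bibitem{CE-hyper}
C.~J.~Casselgren and K.~Eriksson.
Single conflict coloring and palette sparsification of uniform hypergraphs.
arXiv:2601.06990, 2026.

\bibitem{Corradi}
K.~Corr\'adi.
Problem at Schweitzer competition.
\emph{Mat. Lapok} 20:159--162, 1969.

\bibitem{DEKO}
Z.~Dvo\v{r}\'ak, L.~Esperet, R.~J.~Kang and K.~Ozeki.
Single-conflict colouring.
\emph{J. Graph Theory} 97:148--160, 2021.

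\bibitem{ERT}
P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.} 26:125--157, 1980.

\bibitem{EKT}
L.~Esperet, R.~J.~Kang and S.~Thomass\'e.
Separation choosability and dense bipartite induced subgraphs.
\emph{Combin. Probab. Comput.} 28:720--732, 2019.

\bibitem{Furedi}
Z.~F\"uredi.
New asymptotics for bipartite Tur\'an numbers.
\emph{J. Combin. Theory Ser. A} 75:141--144, 1996.

\bibitem{FKK-multi}
Z.~F\"uredi, A.~Kostochka and M.~Kumbhat.
Choosability with separation of complete multipartite graphs and hypergraphs.
\emph{J. Graph Theory} 76:129--137, 2014.

\bibitem{FKK-complete}
Z.~F\"uredi, A.~Kostochka and M.~Kumbhat.
Minimal abundant packings and choosability with separation.
\emph{Des. Codes Cryptogr.} 92, 2024.

\bibitem{HZ}
P.~Hell and X.~Zhu.
On the adaptable chromatic number of graphs.
\emph{European J. Combin.} 29:912--921, 2008.

\bibitem{KZ}
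A.~V.~Kostochka and X.~Zhu.
Adapted list coloring of graphs and hypergraphs.
\emph{SIAM J. Discrete Math.} 22:398--408, 2008.

\bibitem{KTV}
J.~Kratochv\'il, Zs.~Tuza and M.~Voigt.
Brooks-type theorems for choosability with separation.
\emph{J. Graph Theory} 27:43--49, 1998.

\end{thebibliography}

\end{document}
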